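\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Lq}{\mathcal{L}^{\mathsf{qnl}}}
\newcommand{\gq}{\gamma^{\mathsf{qnl}}}
\newcommand{\bq}{b_{\mathsf{qnl}}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Quasinonlocal coupling with arbitrary horizons]{Quasinonlocal coupling of nonlocal diffusions\\ with arbitrary horizons in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

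\begin{document}

\begin{abstract}
We construct a self-adjoint nonlocal diffusion operator whose horizon is an arbitrary lower semicontinuous function between two positive constants, in any dimension. Its kernel is explicit. The operator passes the patch test exactly, is $L^2$ stable, and obeys the maximum principle. In particular, two horizons of any real ratio can be coupled across any interface, with a buffer of the least possible width. For nonincreasing kernels the coupled energy dominates the energy of the largest horizon, with constant one in dimensions one and two and with a dimensional constant in general, and the resolvent converges to the local one at second order, uniformly in the geometry. We also show that our monotonicity condition for constant one has the optimal exponent, and that already in one dimension no self-adjoint coupling of two different horizons passes the quadratic patch test.
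\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Nonlocal diffusion and peridynamic models replace spatial derivatives by integrals over a neighborhood, whose radius is called the horizon \cite{Silling,DGLZ}. A large horizon is expensive and is often needed in only a part of the domain, so one would like to let it vary. The difficulty is to keep two properties at once. The operator should derive from an energy, and it should annihilate affine functions, that is, pass the patch test.

Many strategies have been proposed, and they are surveyed in \cite{Review}. Three groups are relevant here. (1) Energy-based models with a variable or dual horizon \cite{SLS,Ren,TTD,Prateek} are symmetric, but in general they exert spurious forces on affine fields; see \cite[Section~1.2]{Review}. (2) The partial stress and splice methods \cite{SLS,JiangGlusa} remove these forces, but they are not derived from an energy. (3) Quasinonlocal methods, which originate in atomistic-to-continuum coupling \cite{Shimokawa,ELuYang}, have both properties.

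The closest earlier work belongs to the third group. Li and Lu \cite{LiLu} coupled two horizons $\delta_1>\delta_2$ on the real line, with one interface and with $M=\delta_1/\delta_2$ an integer. They proved that their operator is self-adjoint and consistent, that its energy dominates the energy of horizon $\delta_1$, and that the maximum principle holds. They asked for extensions to arbitrary ratios and to higher dimensions. Du, Li, Lu and Tian \cite{DLLT} treated the limit $\delta_2=0$, again on the line, and proved a first order error bound in the maximum norm. In higher dimensions, Shapeev \cite{Shapeev2D,Shapeev3D} obtained consistent atomistic-to-continuum couplings for pair potentials by modifying one bond at a time. Jiang and Shen \cite{JiangShen} coupled peridynamics to local elasticity by fitting parameters to a discrete patch test. The reconstruction of \cite{LiLu} also acts on single bonds, so its essential restriction is the ratio: it cuts a bond into $M$ equal pieces.

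In this paper we remove the restrictions on the ratio, the dimension and the interface together, and we allow the horizon to be a function of position. We borrow from \cite{LiLu,Shapeev2D} the idea of replacing a bond by shorter collinear bonds. Our reconstruction is different: it lowers the horizon continuously and cuts bonds at random points. The result is the closed formula \eqref{kernel}. For nonincreasing kernels in dimensions one and two, the stability inequality of \cite{LiLu} holds with no loss of constant. In higher dimensions it holds with no loss if $|z|^{d-2}\gamma(z)$ is nonincreasing along rays, and up to a dimensional constant if only $\gamma$ is. Consistency, $L^2$ stability and the maximum principle need no monotonicity. To our knowledge, this is the first self-adjoint, patch-test consistent model with a nonnegative kernel and a general horizon function.

Section~\ref{sec_nonlocal} fixes the notation. Section~\ref{sec_qnl} defines the coupling and proves its consistency and stability. Section~\ref{sec_conv} proves second order convergence to the local diffusion, and section~\ref{sec_sharp} shows in which respects the results cannot be improved. One calculation is postponed to the appendix.

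\section{The nonlocal diffusion}\label{sec_nonlocal}

Let $d\ge1$. Throughout, $\gamma:\RR^d\to[0,\infty)$ is a Borel function with the following properties.
\begin{itemize}
\item Symmetry: $\gamma(-z)=\gamma(z)$.
\item Compact support: $\gamma(z)=0$ for $|z|\ge1$.
\item Finite second moment: $0<\int|z|^2\gamma(z)\,dz<\infty$.
\end{itemize}
We do not require $\gamma$ to be radial. Some statements assume, for a given real $\alpha$, that
\begin{equation}\tag{$\mathrm M_\alpha$}
r\mapsto r^{\alpha}\gamma(re)\ \text{ is nonincreasing on $(0,\infty)$ for every } e\in S^{d-1}.
\end{equation}
This condition becomes stronger as $\alpha$ increases. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $[u]=u(y)-u(x)$. The letter $C$ denotes constants that depend only on $d$.

The model with constant horizon $\lambda>0$ has kernel and bilinear form
\[
\gamma_\lambda(z)=\lambda^{-d-2}\gamma(z/\lambda),\qquad
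b_\lambda(u,v)=\frac12\iint\gamma_\lambda(y-x)[u][v]\,dx\,dy .
\]
The squared energy norm used in \cite{LiLu} is $2b_\lambda(u,u)$. The local limit is
\[
\calL_0u=\nabla\cdot(\Sigma\nabla u),\qquad b_0(u,v)=\int\Sigma\nabla u\cdot\nabla v,\qquad
\Sigma=\frac12\int z\otimes z\,\gamma(z)\,dz ,
\]
and the matrix $\Sigma$ is positive definite.

We shall work line by line. Put $\int_{\rm lines}=\frac12\int_{S^{d-1}}de\int_{e^\perp}dz$, where $(e,z)$ stands for the line $z+\RR e$. For nonnegative or integrable $G$, polar coordinates give
\begin{equation}\label{lines}
\frac12\iint G(x,y)\,dx\,dy=\int_{\rm lines}\iint_{s<t}G(z+se,z+te)\,(t-s)^{d-1}\,ds\,dt .
\end{equation}
The \emph{profile} of $\gamma$ in the direction $e$ is $n_e(a)=a^d\gamma(ae)$ for $a>0$, and we set $\sigma_e=\int_0^1a\,n_e(a)\,da$. Then $n_{-e}=n_e$ and $\Sigma=\frac12\int_{S^{d-1}}\sigma_e\,e\otimes e\,de$.

\section{The quasinonlocal coupling}\label{sec_qnl}

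Fix real numbers $0<\delta_2\le\delta_1$. A \emph{horizon function} is a lower semicontinuous function $\delta:\RR^d\to[\delta_2,\delta_1]$. Its sublevel sets $F_\lambda=\{\delta\le\lambda\}$ are closed.

\subsection{Geometric reconstruction with a variable horizon}

For $x\ne y$ let $r=|y-x|$ and $e=(y-x)/r$, and let $\ud=\ud(x,y)$ be the minimum of $\delta$ on the segment $[x,y]$. If $\lambda<\ud$, the segment misses $F_\lambda$. We prolong it in either direction until it meets $F_\lambda$, and record the lengths
\[
p_\lambda=\inf\{t\ge0: x+te\in F_\lambda\},\qquad q_\lambda=\inf\{t\ge0: y-te\in F_\lambda\}.
\]
Both lie in $(r,\infty]$. The coupled kernel is
\begin{equation}\label{kernel}
\gq(x,y)=\gamma_{\ud}(y-x)+\frac1{r^d}\int_{\delta_2}^{\ud}\Big(p_\lambda^d\,\gamma_\lambda(p_\lambda e)+q_\lambda^d\,\gamma_\lambda(q_\lambda e)\Big)\frac{d\lambda}{\lambda},
\end{equation}
where a term with an infinite length is zero. The quantities $\ud$, $p_\lambda$, $q_\lambda$ are lower semicontinuous in their arguments, so $\gq$ is measurable. The total energy is $\frac12\bq(u,u)$, and the coupled operator is the negative of its first variation:
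\[
\bq(u,v)=\frac12\iint\gq(x,y)[u][v]\,dx\,dy,\qquad \Lq u(x)=\int\gq(x,y)[u]\,dy .
\]
For singular kernels, $\Lq$ is understood through the form $\bq$. We put
\[
S=\{u\in L^2(\RR^d):\bq(u,u)<\infty\},\qquad S(\Omega)=\{u\in S: u=0\text{ a.e.\ outside }\Omega\}.
\]

Formula \eqref{kernel} arises as follows. Take $\gamma(z)=|z|^{-d}\one_{|z|<1}$, and let $\lambda$ decrease from $\delta_1$ to $\delta_2$. At stage $\lambda$, cut each bond of length $\lambda$ that meets $F_\lambda$ at a uniformly distributed point. The pieces that meet $F_\lambda$ maintain the rescaled kernel, and the other pieces accumulate to the integral in \eqref{kernel}. Along each line, a general kernel is a signed superposition of dilates of this one, and the point is that the result is still nonnegative. The proofs do not use this description.

\begin{theorem}\label{thm_main}
For every $d$, $\gamma$ and horizon function $\delta$, the kernel $\gq$ is symmetric and nonnegative, $\Lq$ is self-adjoint, and the following hold.
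\begin{enumerate}
\item[(i)] $\gq(x,y)=0$ if $|y-x|\ge\ud(x,y)$. If $\delta\ge\delta(x)$ on the open ball of radius $\delta(x)$ about $x$, then $\gq(x,y)=\gamma_{\delta(x)}(y-x)$ for all $y\neq x$.
\item[(ii)] $\Lq u=0$ for every affine function $u$.
\item[(iii)] If $\Omega$ lies in a ball of radius $R$, then $\bq(u,u)\ge(R+\delta_1)^{-2}\tr\Sigma\,\|u\|^2$ on $S(\Omega)$. The maximum principle holds.
\item[(iv)] Under $(\mathrm M_{d-2})$ we have $\bq(u,u)\ge b_{\delta_1}(u,u)$ on $S$. This covers all nonincreasing kernels if $d\le2$. Under $(\mathrm M_0)$ we have $\bq(u,u)\ge c_d\,b_{\delta_1}(u,u)$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

Exchanging $x$ and $y$ exchanges $p_\lambda$ and $q_\lambda$, so the kernel is symmetric. If $r\ge\ud$, then $p_\lambda,q_\lambda>r>\lambda$ in \eqref{kernel}, and every term vanishes. If $r<\delta(x)$ and $\delta\ge\delta(x)$ on the ball in (i), then $\ud=\delta(x)$ and $p_\lambda,q_\lambda\ge\delta(x)>\lambda$, so only the first term remains. This proves (i). The other statements are proved in the next two subsections. The two-horizon problem is a special case.

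\begin{corollary}\label{cor_two}
Let $\Omega_1\subset\RR^d$ be any nonempty set and let $\delta_1/\delta_2\ge1$ be any real number. There is a coupling with the properties of Theorem~\ref{thm_main} whose kernel is $\gamma_{\delta_1}(y-x)$ for $x\in\Omega_1$, and $\gamma_{\delta_2}(y-x)$ for $\dist(x,\Omega_1)\ge\delta_1$.
\end{corollary}
\begin{proof}
Take $\delta=\delta_2$ on the closed set $F=\{\dist(\cdot,\Omega_1)\ge\delta_1\}$ and $\delta=\delta_1$ elsewhere, and apply (i).
\end{proof}

The buffer thus has the same width as in \cite{LiLu}. For example, let $d=1$, $\Omega_1=(-\infty,0]$, and $\gamma(z)=2/|z|$ for $|z|<1$, which is the kernel of the experiments in \cite{LiLu}. The only bonds not already specified by the corollary are given by
\[
\gq(x,y)=\frac1{y-x}\Big(\frac1{\delta_1^2}+\frac1{\max\{\delta_2,\delta_1-x\}^2}\Big),\qquad 0<x<y<\delta_1 .
\]

\subsection{Consistency}

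Fix a line with direction $e$, identify it with $\RR$, and write $n=n_e$ and $\sigma=\sigma_e$. We may assume $\sigma<\infty$, since this holds for almost every $e$. On the line, $\nu=r^d\gq$ is given by
\begin{equation}\label{nu}
\nu(x,y)=\frac1{\ud^2}\,n\Big(\frac r{\ud}\Big)+\int_{\delta_2}^{\ud}\Big(n\Big(\frac{p_\lambda}\lambda\Big)+n\Big(\frac{q_\lambda}\lambda\Big)\Big)\frac{d\lambda}{\lambda^3},
\end{equation}
and \eqref{lines} becomes
\begin{equation}\label{B}
\bq(u,v)=\int_{\rm lines}B(u,v),\qquad B(u,v)=\iint_{x<y}\nu(x,y)\frac{[u][v]}{r}\,dx\,dy .
\end{equation}
We write $B_{\delta_1}$ for $B$ when $\delta\equiv\delta_1$. Note that $\nu$ is linear in $n$, and that it is defined for every Borel profile $n\ge0$ vanishing on $[1,\infty)$.

Let $\rho^+_\lambda(x)$ and $\rho^-_\lambda(x)$ be the distances from $x$ to $F_\lambda\cap[x,\infty)$ and to $F_\lambda\cap(-\infty,x]$. Put $N(a)=\int_a^\infty n$.

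\begin{lemma}\label{lem_moments}
The following hold for all $x,s\in\RR$.
\begin{enumerate}
\item[(a)] If $N(0)<\infty$, the two forces $\int_0^\infty\nu(x,x\pm r)\,dr$ are both equal to
\[
\Phi(x)=\frac{N(0)}{\delta_1}+\int_{\delta_2}^{\delta_1}\Big(N\Big(\frac{\rho^+_\lambda}\lambda\Big)+N\Big(\frac{\rho^-_\lambda}\lambda\Big)-N\Big(\frac{\rho^+_\lambda+\rho^-_\lambda}\lambda\Big)\Big)\frac{d\lambda}{\lambda^2}\le\frac{2N(0)}{\delta_2}.
\]
\item[(b)] $\int_0^\infty\nu(x,x\pm r)\,r\,dr\ge\sigma/2$.
\item[(c)] $\iint_{x<s<y}\nu(x,y)\,dx\,dy=\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are computed in Appendix~\ref{sec_app}. For (c), monotone convergence lets us assume $N(0)<\infty$. The values of the integral at two points $s<t$ differ by the integral over $(s,t)$ of the difference of the two forces, so the integral is independent of $s$. Its value at $s$ depends only on the restriction of $\delta$ to $[s-2\delta_1,s+2\delta_1]$. Reset $\delta=\delta_1$ outside this interval, which preserves lower semicontinuity, and evaluate far away. The result is $\int_0^\infty\delta_1^{-2}n(r/\delta_1)\,r\,dr=\sigma$.
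\end{proof}

By (c) and Fubini's theorem, every nonnegative or integrable $g$ satisfies
\begin{equation}\label{flux}
\iint_{x<y}\nu(x,y)\Big(\int_x^yg\Big)dx\,dy=\sigma\int_\RR g .
\end{equation}

\begin{lemma}[Consistency]\label{lem_consistency}
The form $\bq$ is closed and densely defined, and $\bq(u,u)\le b_0(u,u)$ for $u\in H^1(\RR^d)$. If $u$ is affine, then $\bq(u,v)=0$ for all $v\in C^1_c(\RR^d)$. If also $\int|z|\gamma<\infty$, then the integral $\Lq u(x)$ converges absolutely and vanishes at every $x$.
\end{lemma}
\begin{proof}
For smooth $u$ we have $[u]^2/r\le\int_x^y|u'|^2$ on each line, so $B(u,u)\le\sigma\|u'\|^2$ by \eqref{flux}. Integration over lines gives $\bq\le b_0$ on $C_c^\infty$. Fatou's lemma extends this to $H^1$ and shows that the form is closed. In particular, $\bq$ defines a self-adjoint operator.

If $u$ is affine, then $B(u,v)=u'\iint_{x<y}\nu\,[v]=u'\sigma\int v'=0$ on each line. All integrals converge absolutely, by \eqref{flux} with $g=|v'|$. Finally,
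\[
\int\gq(x,y)(y-x)\,dy=\int_{S^{d-1}}e\int_0^\infty r^d\gq(x,x+re)\,dr\,de .
\]
By Lemma~\ref{lem_moments}(a), the inner integral is even in $e$ and is at most $2\delta_2^{-1}\int n_e$. This bound is integrable over the sphere when $\int|z|\gamma<\infty$.
\end{proof}

\subsection{Stability analysis}

The comparison with $b_{\delta_1}$ reduces to the profiles $n^{(j)}(a)=a^j\one_{a<1}$. Indeed, if $n(a)/a^j$ is nonincreasing, there is a positive measure $\mu$ on $(0,1]$ such that
\begin{equation}\label{mixture}
n(a)=\int n^{(j)}(a/s)\,\mu(ds)\qquad\text{for a.e.\ }a .
\end{equation}
By Lemma~\ref{lem_moments}(a), changing $n$ on a null set changes $\nu$ only on a null set. Also, by a change of variables in \eqref{nu}, the weight for the profile $n^{(j)}(\cdot/s)$ and the horizon $\delta$ is $s^2$ times the weight for the profile $n^{(j)}$ and the horizon $s\delta$. So it suffices to treat $j=2$ under $(\mathrm M_{d-2})$ and $j=d$ under $(\mathrm M_0)$, for all horizon functions.

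\begin{proposition}[Stability with constant one]\label{prop_one}
Under $(\mathrm M_{d-2})$, $\bq(u,u)\ge b_{\delta_1}(u,u)$ for all $u\in L^2(\RR^d)$.
\end{proposition}
\begin{proof}
We work on a line, with $n=n^{(2)}$ and $u\in L^2(\RR)$. The first term of $\nu/r$ is
\[
\frac{r}{\ud^4}\one_{r<\ud}=\frac r{\delta_1^4}\one_{r<\delta_1}+\int_{\ud}^{\delta_1}\frac{4r}{\lambda^5}\one_{r<\lambda}\,d\lambda-\frac1{r^3}\one_{\ud\le r<\delta_1}.
\]
The inequality $\ud\le\lambda$ says that $[x,y]$ meets $F_\lambda$. Hence $B(u,u)-B_{\delta_1}(u,u)=\int_{\delta_2}^{\delta_1}\lambda^{-5}D_\lambda\,d\lambda$, where
\begin{align*}
D_\lambda={}&\iint_{[x,y]\cap F_\lambda\ne\emptyset}4r\,\one_{r<\lambda}[u]^2
-\lambda^2\int_{[t,t+\lambda]\cap F_\lambda\ne\emptyset}\big(u(t+\lambda)-u(t)\big)^2dt\\
&+\iint_{[x,y]\cap F_\lambda=\emptyset}\frac{p_\lambda^2\one_{p_\lambda<\lambda}+q_\lambda^2\one_{q_\lambda<\lambda}}{r}\,[u]^2 .
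\end{align*}
Here and below, double integrals are over $x<y$. The negative term is at most $4\lambda^2\|u\|^2$ in size, so the rearrangement is legitimate. We show that $D_\lambda\ge0$ for an arbitrary closed set $F$ in place of $F_\lambda$. By scaling we may take $\lambda=1$.

\emph{Step 1: a sum of squares.} Expanding both sides shows that
\begin{align*}
\Big(u(t)+u(t+1)-2\int_t^{t+1}u\Big)^2={}&-\big(u(t+1)-u(t)\big)^2+2\int_t^{t+1}\big(u(y)-u(t)\big)^2dy\\
&+2\int_t^{t+1}\big(u(t+1)-u(x)\big)^2dx-4\iint_{t<x<y<t+1}[u]^2 .
\end{align*}
Let $\chi(t)=1$ if $[t,t+1]$ meets $F$, and $\chi(t)=0$ otherwise. Multiply the identity by $\chi(t)$, integrate in $t$, and call the result $Q$. Then $Q\ge0$. The first term on the right produces the negative term of $D_1$. The other terms give each bond $(x,y)$ with $r<1$ the weight
\[
\omega(x,y)=2\chi(x)+2\chi(y-1)-4\int_{y-1}^x\chi(t)\,dt .
\]
If $[x,y]$ meets $F$, then $\omega=4-4(1-r)=4r$, as in $D_1$.

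Otherwise $[x,y]$ lies in a component $(a,b)$ of $\RR\setminus F$, and $p=b-x$, $q=y-a$. A point $t\in[y-1,x]$ has $\chi(t)=1$ exactly when $t\le a$ or $t\ge b-1$. The set of such $t$ has measure $(1-p)_++(1-q)_+-(1-(b-a))_+$. With $\ell=\min\{1,b-a\}$ we get, almost everywhere,
\[
\omega=(4p-2\ell)\one_{p<\ell}+(4q-2\ell)\one_{q<\ell}.
\]
On this component, $p<1$ is equivalent to $p<\ell$, and likewise for $q$. So $D_1-Q$ is a sum with one term for each finite endpoint of each component. After a translation or a reflection, each term has the form
\[
P=\iint_{0<x<y<\ell}\Big(\frac{y^2}{y-x}-4y+2\ell\Big)[u]^2\,dx\,dy .
\]

\emph{Step 2: $P\ge0$.} The function $V(y)=y\int_0^yu^2-(\int_0^yu)^2$ is absolutely continuous, $V(0)=0$, and
\[
V'(y)=\int_0^y[u]^2\,dx,\qquad yV'(y)-V(y)=\Big(\int_0^y[u]\,dx\Big)^2 .
\]
We have $\int_0^\ell V=\int_0^\ell(\ell-y)V'$ and $\int_0^y(y-x)\,dx=y^2/2$. The Cauchy--Schwarz inequality therefore gives
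\[
\int_0^\ell(4y-2\ell)V'(y)\,dy=2\int_0^\ell\Big(\int_0^y[u]\,dx\Big)^2dy\le\int_0^\ell y^2\int_0^y\frac{[u]^2}{y-x}\,dx\,dy .
\]
This is the inequality $P\ge0$. Integration over $\mu$ and over lines completes the proof.
\end{proof}

For merely nonincreasing kernels we use a mollifier of variable radius, an idea taken from the theory of heterogeneous localization \cite{ScottDu}. Let $\Pi_{xy}u$ be the affine function that agrees with $u$ at $x$ and $y$, and put
\[
W(u)=\iint_{x<y}\nu(x,y)\int_x^y|u-\Pi_{xy}u|^2\,ds\,dx\,dy .
\]
The bound on $W$ below will be used in section~\ref{sec_conv}.

\begin{proposition}[Uniform stability]\label{prop_cd}
On a line with $n=n^{(d)}$, every $u\in L^2(\RR)$ satisfies
\begin{equation}\label{line_est}
B_{\delta_1}(u,u)+\delta_1^{-2}W(u)\le C\,B(u,u).
\end{equation}
Consequently, under $(\mathrm M_0)$ we have $\bq(u,u)\ge c_d\,b_{\delta_1}(u,u)$ for all $u\in L^2(\RR^d)$.
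\end{proposition}
\begin{proof}
Define the local scale $h(x)=\min_{z\in\RR}\max\{\delta(z),|z-x|\}$. It is $1$-Lipschitz, and $\delta_2\le h\le\delta_1$. We claim that, with $h=h(x)$,
\begin{equation}\label{nu_lower}
\nu(x,x+r)\ge\frac{8^{-d}}{16\,h^2}\qquad\text{for }h/2<r<h .
\end{equation}
Every $z\in[x,x+r]$ has $|z-x|<h$, and hence $\delta(z)\ge h$. So $\ud\ge h>r$. If $\ud\le4h$, the first term of \eqref{nu} gives the claim. If $\ud>4h$, take $z$ with $\delta(z)\le h$ and $|z-x|\le h$. For $2h<\lambda<4h$ we have $z\in F_\lambda$, so one of $p_\lambda,q_\lambda$ lies in $(r,2h)$. The integral in \eqref{nu} is then at least $8^{-d}\int_{2h}^{4h}\lambda^{-3}d\lambda$, and the claim follows.

Fix $\varphi\in C_c^\infty(1/2,1)$ with integral one. Put $U(x,\eta)=\int\varphi(a)u(x+a\eta)\,da$, which is smooth for $\eta>0$. Adding a constant to $u$ adds the same constant to $U$, so
\[
|\partial_xU|+|\partial_\eta U|+\frac{|u(x)-U|}{\eta}\le\frac C{\eta^2}\int_{\eta/2}^\eta|u(x+r)-u(x)|\,dr .
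\]
Let $\bar u(x)=U(x,h(x))$ and $w=u-\bar u$. Then $\bar u$ is locally Lipschitz, and \eqref{nu_lower} gives
\begin{equation}\label{split}
\|\bar u'\|^2+\|w/h\|^2\le C\int h(x)^{-3}\int_{h(x)/2}^{h(x)}|u(x+r)-u(x)|^2\,dr\,dx\le C\,B(u,u).
\end{equation}
Since $\|u(\cdot+r)-u\|\le r\|\bar u'\|+2\|w\|$, we have $B_{\delta_1}(u,u)\le C(\|\bar u'\|^2+\delta_1^{-2}\|w\|^2)$. This is at most $C\,B(u,u)$, because $h\le\delta_1$.

Next, for $r<\delta_1$,
\[
\int_x^y|u-\Pi_{xy}u|^2\le3\delta_1^2\int_x^y|\bar u'|^2+3\int_x^yw^2+3\delta_1\big(w(x)^2+w(y)^2\big).
\]
If $\lambda<h(x)$, then $\rho^\pm_\lambda(x)>\lambda$, and the integrand in Lemma~\ref{lem_moments}(a) vanishes. Hence $\Phi\le2N(0)/h\le C\delta_1/h^2$. Together with \eqref{flux}, this gives
\[
W(u)\le3\sigma\delta_1^2\|\bar u'\|^2+3\sigma\|w\|^2+6\delta_1\int\Phi\,w^2\le C\delta_1^2\big(\|\bar u'\|^2+\|w/h\|^2\big),
\]
and \eqref{line_est} follows from \eqref{split}. The last statement follows from \eqref{mixture} and \eqref{B}.
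\end{proof}

The $L^2$ stability holds for every kernel. We prove it by the classical ground state substitution, whose nonlocal form can be found in \cite{FrankSeiringer}.

\begin{proposition}[$L^2$ stability]\label{prop_L2}
If $\Omega$ lies in a ball of radius $R$, then
\[
\bq(u,u)\ge\frac{\tr\Sigma}{(R+\delta_1)^2}\,\|u\|^2\qquad\text{for all }u\in S(\Omega).
\]
\end{proposition}
\begin{proof}
The form is monotone in $\gamma$. Replacing $\gamma$ by $\gamma\one_{|z|>\epsilon}$ and letting $\epsilon\to0$ at the end, we may assume $\int|z|\gamma<\infty$. Center the ball at the origin and put $\psi(x)=(R+\delta_1)^2-|x|^2$. By Lemma~\ref{lem_consistency} and Lemma~\ref{lem_moments}(b),
\[
-\Lq\psi(x)=\int\gq(x,y)|y-x|^2\,dy\ge\frac12\int_{S^{d-1}}\sigma_e\,de=\tr\Sigma .
\]
Let $v=u^2/\psi$ on $\Omega$ and $v=0$ elsewhere. If $\gq(x,y)\ne0$ and one of the two points is in $\Omega$, then $\psi$ is positive at both, and
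\[
[u]^2-[\psi][v]=\psi(x)\psi(y)[u/\psi]^2\ge0 .
\]
Therefore $\bq(u,u)\ge\bq(\psi,v)=-(\Lq\psi,v)\ge\tr\Sigma\int_\Omega u^2/\psi$. The integrals involving $\psi$ converge absolutely, because $v\in L^1$ and the forces are bounded. Since $\psi\le(R+\delta_1)^2$, the proposition follows.
\end{proof}

For a bounded open set $\Omega$, let $\Omega_{\mathcal I}=\{y\notin\Omega:\dist(y,\Omega)<\delta_1\}$ be its interaction domain.

\begin{proposition}[Maximum principle]\label{prop_max}
Let $f\in L^2(\Omega\times(0,T))$, and let $u\in L^2(0,T;S)\cap H^1(0,T;L^2)$ satisfy $(\partial_tu,v)+\bq(u,v)=(f,v)$ for all $v\in S(\Omega)$ and a.e.\ $t$. Suppose that $f\le0$, that $u(\cdot,0)\le m$ in $\Omega$, and that $u\le m$ in $\Omega_{\mathcal I}\times(0,T)$. Then $u\le m$ in $\Omega\times(0,T)$. The same holds with all inequalities reversed.
\end{proposition}
\begin{proof}
Let $v=(u-m)_+\one_\Omega$. For almost every pair with $\gq(x,y)\ne0$ and with a point in $\Omega$, the function $v$ equals $(u-m)_+$ at both points. Hence $[v]^2\le[u][v]\le[u]^2$ almost everywhere on $\{\gq\ne0\}$. So $v\in S(\Omega)$ and $\bq(u,v)\ge0$, which gives $\frac{d}{dt}\|v\|^2\le0$. Since $v(\cdot,0)=0$, we get $v=0$. For the last statement, consider $-u$.
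\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\begin{remark}
On each line, the bond-based peridynamic energy $\frac12\iint\gq(x,y)([u]\cdot e)^2$ of a vector field $u$ is the scalar energy $B$ of $u\cdot e$. So parts (i), (ii) and (iv) of Theorem~\ref{thm_main} hold for it as well. The usual kernel $\gamma(z)=|z|^{-1}\one_{|z|<1}$ satisfies $(\mathrm M_{d-2})$ for $d\le3$.
\end{remark}

\section{Convergence to the local diffusion}\label{sec_conv}

We now compare the coupled and the local models on $\RR^d$, where there is no boundary layer. The passage from an energy bound to an $L^2$ bound is a duality argument. Han, Scott and Tian \cite{HST} use such an argument to obtain the same two rates for models with heterogeneous localization. The feature of the following estimate is that it requires no regularity of the horizon function or of the interface.

\begin{theorem}\label{thm_conv}
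Assume $(\mathrm M_0)$, and let $\sigma_*$ be the least eigenvalue of $\Sigma$. For $f\in L^2(\RR^d)$, let $u=(1-\Lq)^{-1}f$ and $u_0=(1-\calL_0)^{-1}f$. Then, for every horizon function,
\[
\bq(u-u_0,u-u_0)^{1/2}\le C\sigma_*^{-1/2}\delta_1\|f\|,\qquad \|u-u_0\|\le C\sigma_*^{-1}\delta_1^2\|f\| .
\]
\end{theorem}
\begin{proof}
Put $\mathcal R(\phi,v)=\bq(\phi,v)+(\calL_0\phi,v)$. We claim that, for $\phi\in H^2(\RR^d)$ and $v\in S$,
\begin{equation}\label{residual}
|\mathcal R(\phi,v)|\le C\sigma_*^{-1/2}\delta_1\|\calL_0\phi\|\,\bq(v,v)^{1/2},\qquad
0\le-\mathcal R(\phi,\phi)\le\sigma_*^{-1}\delta_1^2\|\calL_0\phi\|^2 .
\end{equation}
Since $\bq\le b_0$, it suffices to take $\phi\in C_c^\infty$.

Consider a line with $n=n^{(d)}$. Integration by parts gives
\[
\frac{[\phi][v]}{r}+\int_x^y\phi''v=\int_x^y\phi''\,(v-\Pi_{xy}v)+[\phi'v].
\]
Integrate this against $\nu$. The last term contributes zero by Lemma~\ref{lem_moments}(a). By \eqref{flux}, the Cauchy--Schwarz inequality and \eqref{line_est},
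\[
\Big|B(\phi,v)+\sigma\int\phi''v\Big|\le\sigma^{1/2}\|\phi''\|\,W(v)^{1/2}\le C\delta_1\sigma^{1/2}\|\phi''\|\,B(v,v)^{1/2}.
\]
The bound between the outer terms passes to the superpositions \eqref{mixture}, by the Cauchy--Schwarz inequality in $\mu$. For any profile, \eqref{flux} and the Poincar\'e inequality on $[x,y]$ give
\[
\sigma\|\phi'\|^2-B(\phi,\phi)=\iint_{x<y}\nu\int_x^y\Big|\phi'-\frac{[\phi]}r\Big|^2\in\big[0,\ \delta_1^2\sigma\|\phi''\|^2\big].
\]
Now integrate over lines. Because $(e\cdot\xi)^4\le\sigma_*^{-1}(e\cdot\xi)^2\,\Sigma\xi\cdot\xi$, Plancherel's theorem gives
\[
\frac12\int_{S^{d-1}}\sigma_e\|\partial_e^2\phi\|^2\,de\le\sigma_*^{-1}\|\calL_0\phi\|^2 .
\]
This proves \eqref{residual}.

The error $w=u-u_0$ satisfies $(w,v)+\bq(w,v)=-\mathcal R(u_0,v)$ for all $v\in S$, and $\|\calL_0u_0\|\le\|f\|$. Taking $v=w$ gives
\[
E:=\|w\|^2+\bq(w,w)\le C\sigma_*^{-1}\delta_1^2\|f\|^2,
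\]
which contains the first estimate. Taking $v=u_0$ gives
\[
(f,w)=(u,w)+\bq(u,w)=E-\mathcal R(u_0,u_0)\in\big[0,\ C\sigma_*^{-1}\delta_1^2\|f\|^2\big].
\]
The map $f\mapsto w$ is self-adjoint, so its norm is at most $C\sigma_*^{-1}\delta_1^2$.
\end{proof}

The order $\delta_1^2$ is optimal, already for $\delta\equiv\delta_1$. In that case the Fourier symbols of $b_0$ and $b_{\delta_1}$ differ by $\frac{\delta_1^2}{24}\int(z\cdot\xi)^4\gamma(z)\,dz+O(\delta_1^4)$.

\section{Sharpness}\label{sec_sharp}

The statements in this section apply to all couplings. Let $k(x,y)$ be a symmetric kernel, and let $b(u,v)=\frac12\iint k\,[u][v]$.

First, the buffer in Corollary~\ref{cor_two} cannot be narrowed. Suppose that $k(x,y)=\gamma_{\delta_1}(y-x)$ for $x_1\le0$, and that $k(x,y)=\gamma_{\delta_2}(y-x)$ for $x_1\ge w$. By symmetry, $\gamma_{\delta_1}(z)=\gamma_{\delta_2}(z)$ whenever $z_1\ge w$. If $\delta_2<\delta_1$ and $\gamma$ is positive in the unit ball, this forces $w\ge\delta_1$.

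Second, the exponent $d-2$ in Theorem~\ref{thm_main}(iv) cannot be lowered. In particular, constant one is attainable for all kernels satisfying $(\mathrm M_0)$ if and only if $d\le2$.

\begin{proposition}\label{prop_exponent}
Let $\alpha<d-2$. There are a kernel $\gamma$ satisfying $(\mathrm M_\alpha)$ and horizons $\delta_2<\delta_1$ with the following property. If $k(x,y)=\gamma_{\delta_2}(y-x)$ for all $x$ in a half-space, then $b(u,u)<b_{\delta_1}(u,u)$ for some $u\in C_c^\infty(\RR^d)$.
\end{proposition}
\begin{proof}
Let $j=d-\alpha>2$ and $g(t)=\int_0^1r^{j-1}(1-\cos rt)\,dr$. Integration by parts gives
\[
t^3\big(g(t)/t^2\big)'=1-\cos t-(j+2)g(t).
\]
Since $g(t)\to1/j$ as $t\to\infty$, the right side tends to $1-2/j>0$ along the odd multiples of $\pi$. Hence $\theta^{-2}g(\theta t)<g(t)$ for some $t>0$ and some $\theta\in(0,1)$.

Take $\gamma(re)=r^{-\alpha}\one_{r<1}\one_\Gamma(e)$, where $\Gamma$ is a symmetric neighborhood of $\{\pm e_1\}$ in $S^{d-1}$. The symbol of $b_\lambda$ is $\lambda^{-2}\int_\Gamma g(\lambda e\cdot\xi)\,de$. If $\Gamma$ is small enough, the symbol of $b_\theta$ is smaller than that of $b_1$ near $\xi=\pm te_1$. So $b_\theta(u,u)<b_1(u,u)$ for some $u\in H^1$, and by density for some $u\in C_c^\infty$. Put $\delta_1=1$ and $\delta_2=\theta$, and translate the support of $u$ into the half-space. Then $b(u,u)=b_\theta(u,u)$.
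\end{proof}

Third, consistency cannot be extended to quadratic functions, even by a kernel that changes sign or by a wider buffer.

\begin{proposition}\label{prop_quadratic}
Let $d=1$ and $\sigma=\int_0^1r^2\gamma(r)\,dr$. Let $k$ be real, symmetric and of finite range, with $\int|k(x,y)|(y-x)^2dy$ locally integrable in $x$. Suppose that $k(x,y)=\gamma_{\delta_1}(y-x)$ for $x<-R$ and $k(x,y)=\gamma_{\delta_2}(y-x)$ for $x>R$. If
\[
b(x,v)=0\quad\text{and}\quad b(x^2,v)=-2\sigma\int v\qquad\text{for all }v\in C_c^\infty(\RR),
\]
then $\delta_1=\delta_2$.
\end{proposition}
\begin{proof}
Take $\psi\in C_c^\infty$ equal to one on $[-R,R]$. The hypotheses and a direct expansion give
\[
\sigma\int s^2\psi'(s)\,ds=b(x^2,x\psi)-b(x,x^2\psi)=\iint_{x<y}k(x,y)\,xy\,(y-x)[\psi]=\int H(s)\psi'(s)\,ds,
\]
where $H(s)=\iint_{x<s<y}k(x,y)\,xy\,(y-x)\,dx\,dy$. We have $\int_{s-r}^sx(x+r)\,dx=r(s^2-r^2/6)$. Therefore
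\[
H(s)=\sigma s^2-\kappa\delta_i^2,\qquad\kappa=\frac16\int_0^1r^4\gamma(r)\,dr>0,
\]
with $i=1$ for $s<-R$ and $i=2$ for $s>R$. The integrals of $\psi'$ over these two half-lines are $1$ and $-1$. Hence $\kappa(\delta_1^2-\delta_2^2)=0$.
\end{proof}

\section{Conclusion}

The kernel \eqref{kernel} gives a self-adjoint, consistent and stable nonlocal diffusion with a maximum principle, for any horizon function in any dimension. It settles the questions in \cite{LiLu} about arbitrary ratios and higher dimensions. For nonincreasing kernels, its modeling error is of second order in $L^2$, uniformly in the geometry.

One question on the stability constant is not settled here. The kernels in Proposition~\ref{prop_exponent} are anisotropic when $d\ge2$. For $d\ge3$ and a \emph{radial} nonincreasing kernel that violates $(\mathrm M_{d-2})$, we have proved only the constant $c_d$, and we do not know whether some coupling attains constant one for all ratios. We have also not studied discretizations. These will have to take into account that the correction in \eqref{kernel} behaves like $|y-x|^{-d}$ in the buffer, even when $\gamma$ is bounded.

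\appendix
\section{Derivation of the moment identities}\label{sec_app}

\begin{proof}[Proof of Lemma~\ref{lem_moments}(a) and (b)]
By reflection it suffices to treat $y=x+r$ with $r>0$. Fix $x$ and write $\rho^\pm=\rho^\pm_\lambda(x)$. Products containing $n(\rho^+/\lambda)$ are read as zero if $\rho^+$ is $0$ or $\infty$. We have $\lambda<\ud(x,x+r)$ if and only if $r<\rho^+$, and in that case $p_\lambda=\rho^+$ and $q_\lambda=\rho^-+r$. Thus, for $j=0,1$, we have $\int_0^\infty r^j\nu(x,x+r)\,dr=I_j+K_j$, where
\[
I_j=\int_0^\infty\frac{r^j}{\ud^2}\,n\Big(\frac r\ud\Big)dr,\qquad
K_j=\int_{\delta_2}^{\delta_1}\int_0^{\rho^+}r^j\Big(n\Big(\frac{\rho^+}\lambda\Big)+n\Big(\frac{\rho^-+r}\lambda\Big)\Big)dr\,\frac{d\lambda}{\lambda^3}.
\]
Put $J_j=\int_{\delta_2}^{\delta_1}\lambda^{-3}(\rho^+)^{j+1}n(\rho^+/\lambda)\,d\lambda$.

Suppose first that $n\in C_c^1(0,1)$. Since $-\partial_\lambda\big(\lambda^{-2}n(r/\lambda)\big)=\lambda^{-3}r^{-1}\partial_r\big(r^2n(r/\lambda)\big)$,
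\[
\frac1{\ud^2}\,n\Big(\frac r\ud\Big)=\frac1{\delta_1^2}\,n\Big(\frac r{\delta_1}\Big)+\int_{\delta_2}^{\delta_1}\one_{r\ge\rho^+}\,\frac1r\,\partial_r\Big(r^2n\Big(\frac r\lambda\Big)\Big)\frac{d\lambda}{\lambda^3}.
\]
Multiplying by $r^j$ and integrating in $r$, by parts when $j=0$, we obtain
\begin{equation}\label{IJ}
I_0+J_0=\frac{N(0)}{\delta_1}+\int_{\delta_2}^{\delta_1}N\Big(\frac{\rho^+}\lambda\Big)\frac{d\lambda}{\lambda^2},\qquad I_1+J_1=\sigma .
\end{equation}
Each side of these identities is the integral of $n$ against a positive Borel measure on $(0,1)$ that does not depend on $n$. The measures on the right are finite. Agreement on $C_c^1(0,1)$ therefore implies that the measures coincide, and \eqref{IJ} holds for every Borel $n\ge0$.

If $N(0)<\infty$, direct integration gives
\[
K_0=J_0+\int_{\delta_2}^{\delta_1}\Big(N\Big(\frac{\rho^-}\lambda\Big)-N\Big(\frac{\rho^++\rho^-}\lambda\Big)\Big)\frac{d\lambda}{\lambda^2}.
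\]
Together with \eqref{IJ}, this yields $I_0+K_0=\Phi(x)$, an expression that is symmetric in $\rho^+$ and $\rho^-$. The bracket in the formula for $\Phi$ is at most $2N(0)$, which gives the upper bound in (a). Finally, $K_1\ge J_1/2$, and so $I_1+K_1\ge(I_1+J_1)/2=\sigma/2$. This is (b).
\end{proof}

\end{document}
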